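\documentclass[a4paper,twoside,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=2cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\textbf{Dense ascending waves: An asymptotic formula for the Alon--Spencer function}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{ascending wave} is an increasing sequence of integers in which each difference of consecutive terms is at least the previous one. Let $g(n,m)$ be the greatest length of an ascending wave that is guaranteed in an $m$-element subset of $\{1,\ldots,n\}$, and let $g(n)=g(n,\lceil n/2\rceil)$. Mao recently proved the conjecture of Alon and Spencer that $g(n)=\Theta((\log n)^2)$. We show that
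\[
 g(n)\sim\frac{(\log n)^2}{4(\log2)^3},
 \qquad\text{and more generally}\qquad
 g(n,m)\sim\frac{(\log_2(n-m))^2}{4\log(n/m)}
\]
whenever $m=n^{1-o(1)}$ and $n-m\to\infty$. We also obtain an asymptotic formula for $m\le\sqrt n$, and the order of magnitude of $g(n,m)$ for all $m$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We write $[n]=\{1,\ldots,n\}$. Logarithms are natural unless a base is shown, and all implied constants are absolute. Intervals such as $[a,b)$ always denote sets of integers.

Integers $x_1<\cdots<x_k$ form an \emph{ascending wave}, or simply a \emph{wave}, of length $k$ if
\[
 x_{t+1}-2x_t+x_{t-1}\ge0\qquad(1<t<k).
\]
The wave is \emph{strict} if all these inequalities are strict. For a finite set $A$ of integers, $W(A)$ denotes the length of a longest wave in $A$. Put
\[
 g(n,m)=\min\{W(A):A\subseteq[n],\ |A|\ge m\},
 \qquad
 g(n)=g(n,\lceil n/2\rceil).
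\]

Waves were introduced by Brown, Erd\H{o}s and Freedman~\cite{BEF} as a relaxation of arithmetic progressions. Alon and Spencer~\cite{AS} placed $g(n)$ between constant multiples of $(\log n)^2/\log\log n$ and $(\log n)^2$, and conjectured that the second is the true order. Their conjecture was settled by Mao.

\begin{theorem}[\cite{AS,Mao}]\label{thm:mao}
$g(n)=\Theta((\log n)^2)$.
\end{theorem}

The constant in the lower bound of~\cite{Mao} is smaller than $10^{-9}$, and Theorem~\ref{thm:mao} leaves open whether $g(n)/(\log n)^2$ converges. For waves of fixed length, which concern sets of polylogarithmic size, see~\cite{BEJ,BEF,Cong,QMM}. Strictly convex sequences in dense sets are studied in~\cite{Hanson}, and the colouring problem in~\cite{AS,LSR}.

Our first result is that the limit exists, and we find its value.

\begin{theorem}\label{thm:half}
As $n\to\infty$,
\[
 g(n)=\left(\frac1{4(\log2)^3}+o(1)\right)(\log n)^2=(0.750\ldots+o(1))(\log n)^2 .
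\]
\end{theorem}

This is a special case of a formula that is uniform in the density.

\begin{theorem}\label{thm:main}
Let $1\le m\le n-2$, and put $\Lambda=\log(n/m)$ and $\zeta=(1+\Lambda)/\log(n-m)$. If $\zeta$ is smaller than a suitable absolute constant, then
\[
 g(n,m)=\bigl(1+O(\zeta^{1/24})\bigr)\frac{(\log_2(n-m))^2}{4\log(n/m)}.
\]
If in addition $\Lambda\ge(\log n)^{-10}$, then the same formula holds for strict waves.
\end{theorem}

Note that $\zeta\to0$ exactly when $m=n^{1-o(1)}$ and $n-m\to\infty$. The exponent $1/24$ has not been optimized. The next theorem covers the smaller values of $m$.

\begin{theorem}\label{thm:sparse}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=9mm]
\item Let $2\le m\le\sqrt n$ and $j=\lfloor\log_2(n/m)\rfloor$, and let $k$ be the least positive integer with $\binom{k+j}{k}\ge m$. Then
\[
 k-O(\log(k+1))\le g(n,m)\le k+1.
\]
\item There is a positive, nondecreasing, convex function $\psi(a)$, defined for $0<a<1$, such that $g(n,m)\sim\psi(a)\log n$ whenever $m=n^{a+o(1)}$. For $a\le1/2$ we have $\psi(a)=(1-a)y/\log2$, where $y>0$ solves
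\[
 (1+y)\log_2(1+y)-y\log_2y=\frac a{1-a}.
\]
As $a\to1$, we have $(1-a)\psi(a)\to1/(4(\log2)^2)$.
\end{enumerate}
\end{theorem}

Together these theorems give the order of $g(n,m)$ throughout its range (Corollary~\ref{cor:order}). We do not evaluate $\psi(a)$ for $1/2<a<1$, nor the leading constant when $n-m$ is bounded.

Once a wave has jumped over a gap of $A$, all its later differences are at least the length of that gap. The main task in Theorem~\ref{thm:main} is to show that, with nearby gaps added together, this is asymptotically the only obstruction. We start from Mao's shadow map~\cite{Mao}: Lemma~\ref{lem:projection} is a form of the projection lemma of that paper, and Lemma~\ref{lem:crossing} sharpens its packing argument. Orbits of the shadow map gain too much speed at large gaps to give the right constant directly. We therefore choose, for each stretch of the line, an orbit that gains almost none, and we steer the wave onto it in advance. An entropy inequality bounds the average length of the resulting wave. The scales are then combined by an induction on density, which replaces the selection of good scales in~\cite{Mao}.

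Section~\ref{sec:dynamics} develops the steering argument, and Section~\ref{sec:local} proves the sharp local theorem. Section~\ref{sec:global} contains the induction and the matching construction, and completes Theorems~\ref{thm:half} and~\ref{thm:main}. Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}.

\section{Crossing and steering in phase space}\label{sec:dynamics}

Fix positive integers $N$ and $\Delta$ and a set $A\subseteq I=[0,N)$, and let $A^+=A\cup[N,\infty)$. The \emph{overshoot} and the \emph{toll} of an integer $u\ge0$ are
\[
 \rho(u)=\min\{a-u:a\in A^+,\ a\ge u\},
 \qquad
 \nu(u)=\min\{1,2\rho(u)/\Delta\}.
\]
Both vanish on $A^+$. We write $\nu(J)=\sum_{u\in J}\nu(u)$.

A \emph{state} is a pair of integers $(u,d)$, with \emph{position} $u\ge0$ and \emph{speed} $d\ge1$. The shadow map of~\cite{Mao} is
\[
 T(u,d)=\bigl(u+d,\ d+2\rho(u+d)\bigr).
\]
It is injective, since $T(u,d)=(v,e)$ gives $d=e-2\rho(v)$ and $u=v-d$. A \emph{step} is an application of $T$. A \emph{boost} replaces $(u,d)$ by $(u,d')$ for some $d'\ge d$. A \emph{run} is a finite sequence of states, each obtained from the previous one by a step or a boost. The speed never decreases along a run.

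The first lemma turns runs into waves.

\begin{lemma}\label{lem:projection}
Suppose that a run starts at $(u_0,d)$, where $u_0\in A$, and visits the positions $u_0<\cdots<u_L$. Then the points $x_t=u_t+\rho(u_t)$ form a wave in $A^+$ that starts at $u_0$ and has all its differences at least $d$.
\end{lemma}

\begin{proof}
For $0<t<L$ we have $u_{t+1}-2u_t+u_{t-1}\ge2\rho(u_t)$, and hence
$x_{t+1}-2x_t+x_{t-1}\ge\rho(u_{t+1})+\rho(u_{t-1})\ge0$. Also $x_0=u_0$, so $x_1-x_0\ge u_1-u_0\ge d$.
\end{proof}

A stretch of total toll less than $d$ can be crossed at speed about $d$, provided that we may choose the initial state. It is essential that no constant factor is lost here.

\begin{lemma}\label{lem:crossing}
Let $a\ge0$, $d\ge1$ and $b\ge a+d$ be integers with $\nu([a,b+d+\Delta))<d$. Then there is a run that starts in $\cR=[a,a+d)\times[d,d+\Delta)$, reaches a position at least $b$, and has all its speeds less than $d+\Delta$.
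\end{lemma}

\begin{proof}
The $T$-orbits of distinct states of $\cR$ are disjoint. Indeed, if $p,p'\in\cR$ and $T^ip=T^jp'$ with $i\le j$, then $p=T^{j-i}p'$. One step from $\cR$ leads to a position at least $a+d$, so $i=j$ and $p=p'$.

Suppose that the lemma fails. Then each of these $d\Delta$ orbits contains a state $(u,e)$ with $a\le u<b$ and $d\le e<d+\Delta$ whose image has speed at least $d+\Delta$. With $v=u+e$, this means that $e+2\rho(v)\ge d+\Delta$. For each $v$, exactly $\min\{\Delta,2\rho(v)\}=\Delta\nu(v)$ values of $e\in[d,d+\Delta)$ satisfy this inequality. Distinct orbits give distinct pairs $(v,e)$, and $v\in[a,b+d+\Delta)$. Hence $d\Delta\le\Delta\,\nu([a,b+d+\Delta))$, a contradiction.
\end{proof}

Where the overshoots are small, a run can be steered to a prescribed position at little cost.

\begin{lemma}\label{lem:steering}
Let $(u,d)$ be a state, and let $K\ge4$, $\gamma\ge0$ and $v$ be integers such that
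\[
 2K\gamma\le d,\qquad Kd\le v-u\le2Kd,\qquad 2\rho\le\gamma\ \text{ on }[u,v].
\]
Then there is a run from $(u,d)$ to a state $(v,e)$ with $e\le d+2K\gamma+8d/K+1$.
\end{lemma}

\begin{proof}
Let $k$ be the largest integer for which $r=v-u-\sum_{i=0}^{k-1}(d+i\gamma)$ is nonnegative. Then $k\le2K$ and $r<d+k\gamma\le2d$. Moreover $Kd\le v-u<2d(k+1)$, so $k\ge K/4$. Write $r$ as a sum of integers $0\le r_0\le\cdots\le r_{k-1}=\lceil r/k\rceil$, and put $e_i=d+i\gamma+r_i$.

The numbers $e_i$ sum to $v-u$ and satisfy $e_0\ge d$ and $e_{i+1}\ge e_i+\gamma$. A step landing in $[u,v]$ raises the speed by at most $\gamma$. So, boosting when necessary, we can take steps of lengths $e_0,\ldots,e_{k-1}$. The final speed is at most $e_{k-1}+\gamma=d+k\gamma+\lceil r/k\rceil$, which gives the stated bound.
\end{proof}

Now fix an integer $K$ and real numbers $\lambda,\varepsilon$ with
\begin{equation}\label{eq:K}
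 K\ge100,\qquad 0<\lambda\le K^{-3},\qquad \varepsilon=30/K.
\end{equation}
An integer $s\ge0$ is a \emph{station} if $\nu([s,s+t))\le\lambda t$ for every integer $t\ge1$. Every $s\ge N$ is a station. From a station, the last two lemmas let us travel a distance proportional to the speed.

\begin{proposition}\label{prop:stage}
Let $s$ be a station and let $D\ge K^2\Delta$ be real. Every state $(u,e)$ with $s\le u\le s+D$ and $e\le D$ starts a run that reaches a position at least $s+D/\lambda$ and has all its speeds at most $(1+\varepsilon)D$.
\end{proposition}

\begin{proof}
We first claim that, for every integer $t\ge1$,
\begin{equation}\label{eq:quiet}
 2\rho(v)\le\Delta+4\lambda t\qquad(s\le v<s+t).
\end{equation}
We may assume that $\rho(v)\ge\Delta/2$. Put $j=\lfloor\rho(v)-\Delta/2\rfloor+1$. For $0\le i<j$ we have $\rho(v+i)=\rho(v)-i\ge\Delta/2$, so $\nu(v+i)=1$. As $s$ is a station, $j\le\lambda(t+j)$, and hence $j\le2\lambda t$. Since $\rho(v)<\Delta/2+j$, the claim follows.

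Put
\[
 d=\lceil D\rceil,\qquad d'=\lceil(1+27/K)d\rceil,\qquad a=u+Kd,\qquad b=\lceil s+D/\lambda\rceil .
\]
Then $d'\le2d$ and $a+d'\le s+2Kd\le b$. Furthermore,
\[
 \nu([a,b+d'+\Delta))\le\lambda(b+d'+\Delta-s)\le d+4\lambda d<d'.
\]
Lemma~\ref{lem:crossing} gives a run that starts at some $(v,e')$ with $a\le v<a+d'$ and $e'\ge d'$, reaches a position at least $b$, and has speeds less than $d'+\Delta$.

It remains to reach $(v,e')$. Boost $(u,e)$ to $(u,d)$. By \eqref{eq:quiet} with $t=2Kd$, we have $2\rho\le9d/K^2$ on $[u,v]$. Thus Lemma~\ref{lem:steering} applies with $\gamma=\lfloor9d/K^2\rfloor$. It takes us to position $v$ with speed at most $d+26d/K+1\le d'\le e'$, and we boost to $e'$. All speeds of the combined run are less than
\[
 d'+\Delta\le(1+27/K)D+3+D/K^2\le(1+\varepsilon)D.\qedhere
\]
\end{proof}

\section{The local entropy theorem}\label{sec:local}

We keep the notation of Section~\ref{sec:dynamics}. For a station $s$, let $s^+$ be the next station and put $\tau(s)=\lambda(s^+-s-1)$. If $s$ is not a station, put $\tau(s)=0$. Then
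\begin{equation}\label{eq:sun}
 \sum_{s\ge0}\tau(s)\le\lambda\,\bigl|\{s\ge0:s\text{ is not a station}\}\bigr|\le\nu(I).
\end{equation}
The first inequality is clear, and the second is the discrete rising sun lemma. To prove it, take the least non-station $s$ and an interval $[s,s+t)$ of toll greater than $\lambda t$, and repeat to the right of this interval. The resulting intervals are disjoint and cover all non-stations.

For $0\le x\le y$ define
\begin{equation}\label{eq:V}
 V(x,y)=2K^2\Delta+2\varepsilon\lambda(y-x)+\max_{x\le s\le y}\tau(s).
\end{equation}
We show that a run starting near a station $x$ can pass every later point $y$ at speed not much more than $V(x,y)$.

\begin{lemma}\label{lem:itinerary}
If $x\in I$ is a station and $B$ is a nonempty subset of $A\cap[x,x+\Delta)$, then
\[
 W(A)\ge W(B)+(1-2\varepsilon)\sum_{y=x}^{N-1}\frac1{V(x,y)}-3.
\]
\end{lemma}

\begin{proof}
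Let $s_0=x$ and $D_0=\max\{K^2\Delta,\tau(s_0)+\lambda\}$. Given $s_i$ and $D_i$, let $s_{i+1}$ be the largest station not exceeding $s_i+D_i/\lambda$, and let
\[
 D_{i+1}=\max\{(1+\varepsilon)D_i,\ \tau(s_{i+1})+\lambda\}.
\]
Since $D_i/\lambda\ge s_i^+-s_i$, the stations $s_i$ increase strictly. The maximality of $s_{i+1}$ then gives $D_i<\lambda(s_{i+2}-s_i)$. Consequently $\sum_{j<i}D_j\le D_i+2\lambda(s_i-x)$. On the other hand, induction on $i$ shows that
\[
 D_i\le2K^2\Delta+\max_{j\le i}\tau(s_j)+\varepsilon\sum_{j<i}D_j.
\]
These two bounds yield
\begin{equation}\label{eq:D}
 (1-\varepsilon)D_i\le V(x,s_i).
\end{equation}

Let $u_0$ be the last term of a longest wave in $B$. We build a run from $(u_0,\Delta)$ in stages. Stage $i$ begins at a state $(u,e)$ with $s_i\le u\le s_i+D_i$ and $e\le D_i$; this holds for $i=0$. Follow the run of Proposition~\ref{prop:stage}, with $s=s_i$ and $D=D_i$, until the position is first at least $s_{i+1}$. The stage is empty if $u\ge s_{i+1}$. In either case the final speed is at most $(1+\varepsilon)D_i\le D_{i+1}$, and the final position is at most $s_{i+1}+D_{i+1}$. So stage $i+1$ can begin.

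Stop the whole run when the position is first at least $N$, and let $u_0<\cdots<u_L$ be its positions. If the step from $u_t$ belongs to stage $i$, then $u_t\ge s_i$. As $V(x,y)$ is nondecreasing in $y$, \eqref{eq:D} gives
\[
 u_{t+1}-u_t\le(1+\varepsilon)D_i\le\frac{V(x,y)}{1-2\varepsilon}\qquad(u_t\le y<u_{t+1}).
\]
Hence $L\ge(1-2\varepsilon)\sum_{y=u_0}^{N-1}1/V(x,y)$. The omitted terms with $x\le y<u_0$ sum to less than $1$.

Let $x_0<\cdots<x_L$ be the wave of Lemma~\ref{lem:projection}. Since $u_{L-1}<N$, we have $x_{L-1}\le N$, so $x_t\in A$ for $t\le L-2$. The differences of this wave are at least $\Delta$, while those of the wave in $B$ are less than $\Delta$. Joining the two at $u_0$ gives $W(A)\ge W(B)+L-2$.
\end{proof}

The last term of \eqref{eq:V} will be the dominant one. The following inequality controls its effect on average, and it is the source of the constant
\[
 c_*=\frac1{4(\log2)^2}.
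\]
The proof splits a sequence recursively at its largest entry. This is the Cartesian tree, which was also applied to wave-free sets in~\cite{QMM}.

\begin{lemma}\label{lem:entropy}
Let $\mu_1,\ldots,\mu_P>0$, and put $\mu_{ij}=\max\{\mu_i,\ldots,\mu_j\}$ for $i\le j$. Then
\[
 \Bigl(\sum_{i}\mu_i\Bigr)\Bigl(\sum_{i\le j}\frac1{\mu_{ij}}\Bigr)\ge\frac14\bigl((P+1)\log_2(P+1)\bigr)^2.
\]
\end{lemma}

\begin{proof}
We use the standard bound $h_2(p)\le2\sqrt{p(1-p)}$ for the binary entropy $h_2(p)=-p\log_2p-(1-p)\log_2(1-p)$. To verify it, put $p=(1+t)/2$ and expand:
\[
 \sqrt{1-t^2}-h_2(p)=\sum_{k\ge1}\frac{t^{2k}}{k(2k-1)}\left(\frac1{2\log2}-\frac k{4^k}\binom{2k}k\right).
\]
The numbers $k4^{-k}\binom{2k}{k}$ increase, so the coefficients are positive before some index $k_0$ and nonpositive from then on. Their sum is $0$, as one sees at $t=1$. For $|t|\le1$, replacing every $t^{2k}$ by $t^{2k_0}$ cannot increase the series, so the series is nonnegative.

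Let $X$ be the square root of the left-hand side in the lemma. We show that $X\ge\frac12(P+1)\log_2(P+1)$ by induction on $P$, the case $P=0$ being trivial. Let $\mu_\ell$ be a largest entry and put $r=P+1-\ell$. Let $X'$ and $X''$ be the corresponding quantities for the $\ell-1$ entries before $\mu_\ell$ and the $r-1$ entries after it. There are $\ell r$ pairs with $i\le\ell\le j$, and each has $\mu_{ij}=\mu_\ell$. By the Cauchy--Schwarz inequality,
\begin{align*}
 X\ge X'+X''+\sqrt{\ell r}
 &\ge\frac\ell2\log_2\ell+\frac r2\log_2r+\frac{\ell+r}2\,h_2\Bigl(\frac\ell{\ell+r}\Bigr)\\
 &=\frac{\ell+r}2\log_2(\ell+r).\qedhere
\end{align*}
\end{proof}

We can now prove the sharp bound for sets of small total toll.

\begin{theorem}\label{thm:local}
Let $H$ exceed a sufficiently large absolute constant. Let $A\subseteq I=[0,N)$, and suppose that the real number $\kappa$ and the positive integer $\Delta$ satisfy
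\[
 \nu(I)\le\kappa N,\qquad \kappa\le H^{-10},\qquad \kappa N\ge e^H\Delta.
\]
Then there is a function $\Phi$ on $I$ with
\begin{equation}\label{eq:Phi}
 0\le\Phi\le\frac{2H^{5/2}}\kappa,
 \qquad
 \frac1N\sum_{x\in I}\Phi(x)\ge\bigl(1-O(H^{-1/2})\bigr)\frac{c_*H^2}{\kappa},
\end{equation}
such that $W(A)\ge W(B)+\Phi(x)$ for every $x\in I$ and every nonempty $B\subseteq A\cap[x,x+\Delta)$.
\end{theorem}

\begin{proof}
Choose
\[
 K=\lfloor H^3\rfloor,\quad \lambda=\kappa H,\quad \eta=\kappa H^{-3/2},\quad
 P=\lfloor e^HH^{-8}\rfloor,\quad b=\lfloor N/P\rfloor .
\]
Then \eqref{eq:K} holds with $\varepsilon=30/K$, and by \eqref{eq:sun} there are at most $N/H$ non-stations. Also $b\ge H^8\Delta/(2\kappa)$ and $bP\ge N-P\ge(1-H^{-8})N$.

For $1\le i\le P$, let $I_i=[(i-1)b,ib)$, let $q_i$ be the largest power of $2$ dividing $i$, and put
\[
 \mu_i=\max_{s\in I_i}\tau(s)+\eta bq_i.
\]
Since $\sum_iq_i\le P(1+\log_2P)\le2PH$, it follows from \eqref{eq:sun} that
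\begin{equation}\label{eq:mu-sum}
 \sum_i\mu_i\le(1+2H^{-1/2})\kappa N.
\end{equation}
Among any $t$ consecutive indices, one has $q_i>t/2$. Therefore
\begin{equation}\label{eq:mu-lower}
 \mu_{ij}\ge\tfrac12\eta b(j-i+1).
\end{equation}

Our parameters satisfy $2K^2\Delta=O(H^{-1/2}\eta b)$ and $2\varepsilon\lambda=O(H^{-1/2}\eta)$. Hence \eqref{eq:V} and \eqref{eq:mu-lower} give
\begin{equation}\label{eq:V-mu}
 V(x,y)\le\bigl(1+O(H^{-1/2})\bigr)\mu_{ij}\qquad(x\in I_i,\ y\in I_j,\ i<j).
\end{equation}
Put $F_i=\sum_{j=i}^Pb/\mu_{ij}$. By \eqref{eq:mu-lower}, we have $F_i\le2(1+\log P)/\eta\le2H^{5/2}/\kappa$, and the term $j=i$ of this sum is at most $2H^{3/2}/\kappa$. Define
\[
 \Phi(x)=\max\bigl\{0,\ (1-C_0H^{-1/2})F_i-3H^{3/2}/\kappa\bigr\}
\]
if $x$ is a station in $I_i$, and $\Phi(x)=0$ for all other $x\in I$. If the absolute constant $C_0$ is large enough, then Lemma~\ref{lem:itinerary} and \eqref{eq:V-mu} show that $W(A)\ge W(B)+\Phi(x)$, as required.

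It remains to bound the mean of $\Phi$. By Lemma~\ref{lem:entropy} and \eqref{eq:mu-sum},
\[
 \sum_ibF_i=b^2\sum_{i\le j}\frac1{\mu_{ij}}
 \ge\frac{(bP\log_2P)^2}{4(1+2H^{-1/2})\kappa N}
 \ge\bigl(1-O(H^{-1/2})\bigr)\frac{c_*H^2N}{\kappa}.
\]
The left-hand side counts $F_i$ once for each $x\in I_i$. Discarding the non-stations costs at most $2H^{3/2}N/\kappa$, and the subtracted constant in $\Phi$ costs at most $3H^{3/2}N/\kappa$. This proves \eqref{eq:Phi}.
\end{proof}

\section{Global density induction and extremal sets}\label{sec:global}

A set is \emph{$M$-separated} if any two of its elements differ by at least $M$. We iterate Theorem~\ref{thm:local} for such sets. The case $M=1$ suffices for ordinary waves, and larger $M$ will give strict ones.

\begin{proposition}\label{prop:induction}
There is an absolute constant $C$ such that the following holds for all sufficiently small $\theta>0$. Let $M\ge1$ and $N\ge M/\theta$ be integers, and let $A\subseteq[0,N)$ be nonempty and $M$-separated. Then
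\[
 (1+C\theta^{1/24})(\theta\log2)^2\,W(A)\ge\theta\log\frac NM-\log\frac N{M|A|}-2\theta^{11/12}.
\]
\end{proposition}

\begin{proof}
Put
\[
 H=\theta^{-1/12},\qquad Q=6e^H\theta^{-2},\qquad N_0=QM/\theta,\qquad
 \beta=(1+CH^{-1/2})(\theta\log2)^2 .
\]
We shall fix $C$ first and then take $\theta$ small, so we may assume that $\beta\le\theta^2$. Since $1+\log(Q/\theta)\le2H$, it suffices to prove that
\begin{equation}\label{eq:induction}
 |A|\le(1+\theta)\frac NM\Bigl(\frac{N_0}N\Bigr)^{\theta}e^{\beta W(A)}.
\end{equation}
We use induction on $N$. If $M/\theta\le N\le N_0$, then \eqref{eq:induction} follows from $|A|\le N/M+1$.

Let $N>N_0$ and $\sigma=\lceil N/Q\rceil$, so that $M/\theta\le\sigma\le2N/Q\le\theta N$. Write $I=[0,N)$ and $A_x=A\cap[x,x+\sigma)$. Let $X=\{x\in I:A_x\ne\emptyset\}$, and define $\kappa_0$ by $|X|=(1-\kappa_0)N$. We claim that there is a function $\Phi$ with $W(A_x)\le W(A)-\Phi(x)$ for all $x\in X$ and
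\begin{equation}\label{eq:claim}
 \kappa_0+\frac1N\sum_{x\in X}\bigl(1-e^{-\beta\Phi(x)}\bigr)\ge\theta(1+\log Q).
\end{equation}

If $\kappa_0\ge2\theta H$, take $\Phi=0$. Otherwise put $\kappa=\kappa_0+\theta$ and $\Delta=\lceil2/\theta\rceil\sigma$. For $x\in X$ we have $\rho(x)<\sigma$, so $\nu(x)\le\theta$. Thus $\nu(I)\le\kappa N$. Moreover,
\[
 \kappa\le3\theta H\le H^{-10},
 \qquad
 e^H\Delta\le\frac{6e^HN}{\theta Q}=\theta N\le\kappa N.
\]
Let $\Phi$ be the function given by Theorem~\ref{thm:local}. As $\sigma\le\Delta$, it satisfies $W(A_x)\le W(A)-\Phi(x)$ on $X$. Also $\beta\Phi\le2\theta H^{5/2}\le1/H$. Hence $1-e^{-\beta\Phi}\ge(1-1/H)\beta\Phi$, and the points outside $X$ contribute at most $\kappa_0/H\le2\theta$ to the mean of $\beta\Phi$. So, for an absolute constant $C_1$ that does not depend on $C$, the left-hand side of \eqref{eq:claim} is at least
\[
 \kappa+(1-C_1H^{-1/2})\frac{\beta c_*H^2}\kappa-3\theta
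 \ge\theta H\sqrt{(1-C_1H^{-1/2})(1+CH^{-1/2})}-3\theta.
\]
Here we used the inequality of arithmetic and geometric means. With $C=C_1+3$ and $H$ large, the last expression is at least $\theta(H+\sqrt H-3)$. Since $\log Q=H+O(\log H)$, this proves the claim.

Each element of $A$ lies in exactly $\sigma$ of the sets $A_x$ with $-\sigma<x<N$. Apply the induction hypothesis to translates of the nonempty sets $A_x$, using $W(A_x)\le W(A)$ when $x<0$. This gives
\[
 \sigma|A|\le(1+\theta)\frac\sigma M\Bigl(\frac{N_0}\sigma\Bigr)^\theta e^{\beta W(A)}
 \Bigl(\sigma+\sum_{x\in X}e^{-\beta\Phi(x)}\Bigr).
\]
By \eqref{eq:claim} and $\sigma\le\theta N$, the last factor is at most
$N(1-\theta\log Q)\le NQ^{-\theta}\le N(\sigma/N)^\theta$. This proves \eqref{eq:induction}.
\end{proof}

All our upper bounds on $g(n,m)$ come from one family of sets. They are of Cantor type, as are the examples in~\cite{AS,Hanson}. The recursion is cut off unevenly, so that no point is a much better start for a wave than a typical one.

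\begin{proposition}\label{prop:construction}
Let $w\ge1$ and $k,j\ge0$ be integers. If $1\le m\le w\binom{k+j}k$ and $n\ge(1+1/w)^jm$, then $g(n,m)\le(k+1)w$.
\end{proposition}

\begin{proof}
Define binary words $S_{k,j}$ as follows. If $k=0$ or $j=0$, then $S_{k,j}$ consists of $w$ ones. Otherwise, let $r$ be the length of $S_{k,j-1}$ and let $S_{k,j}$ be the concatenation
\[
 S_{k,j}=S_{k-1,j}\;0^{\lfloor r/w\rfloor}\;S_{k,j-1}.
\]
By Pascal's rule, $S_{k,j}$ contains $w\binom{k+j}k$ ones. We prove two further properties by induction on $k+j$; both are clear if $k=0$ or $j=0$.

First, a suffix of $S_{k,j}$ that contains $t$ ones has length at most $(1+1/w)^jt$. For suffixes of the right part $S_{k,j-1}$ this holds even with exponent $j-1$. Including the middle zeros multiplies the length of that part by at most $1+1/w$. Any remaining portion is a suffix of $S_{k-1,j}$, to which the induction hypothesis applies.

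Second, a wave among the positions of the ones has at most $(k+1)w$ terms. This is known for waves lying in just one of the two parts. A wave meeting both has at most $kw$ terms in the left part. It then has a difference greater than $r/w$, and so at most $w$ terms in the right part.

The last $m$ ones of $S_{k,j}$ lie in an interval of at most $n$ integers, and a translate of their positions is the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, take $k=j=\lceil\frac12\log_2(2(n-m))\rceil$ and $w=\lceil k/\Lambda\rceil$. Then $(1+1/w)^km\le e^\Lambda m=n$. Since $\binom{2k}k\ge4^k/(2k)$ and $\Lambda\le(n-m)/m$,
\[
 w\binom{2k}k\ge\frac{4^k}{2\Lambda}\ge\frac{n-m}\Lambda\ge m.
\]
Proposition~\ref{prop:construction} gives
\[
 g(n,m)\le(k+1)\Bigl(\frac k\Lambda+1\Bigr)=\bigl(1+O(\zeta)\bigr)\frac{c_*(\log(n-m))^2}{\Lambda}.
\]
This bound applies to strict waves as well.

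For the lower bound, let $A\subseteq[n]$ with $|A|=m$. Suppose first that $\Lambda<(\log n)^{-10}$. Translate $A$ into $I=[0,n)$, and take
\[
 N=n,\qquad \Delta=1,\qquad \kappa=1-m/n,\qquad H=\log(n-m)\ge1/\zeta.
\]
Now $\nu$ is the indicator function of $I\setminus A$, so $\nu(I)=\kappa N=e^H$. Also $\kappa\le\Lambda\le H^{-10}$. Thus Theorem~\ref{thm:local} applies, and $B=\{x\}$ shows that $W(A)\ge\Phi(x)$ for every $x\in A$. The points outside $A$ contribute at most $2H^{5/2}\le H^{3/2}/\kappa$ to the mean of $\Phi$. Therefore
\[
 W(A)\ge\bigl(1-O(H^{-1/2})\bigr)\frac{c_*H^2}\kappa\ge\bigl(1-O(\zeta^{1/2})\bigr)\frac{c_*(\log(n-m))^2}\Lambda.
\]

Suppose now that $\Lambda\ge(\log n)^{-10}$. Put
\[
 \theta=\frac{2\Lambda}{\log n},\qquad M=n^3,\qquad N=(M+2n)n,\qquad \phi(a)=(M+2n)a-a^2.
\]
The function $\phi$ is increasing and strictly concave on $[n]$, so the preimage of a wave in $\phi(A)$ is a strict wave in $A$. The set $\phi(A)$ is $M$-separated and lies in $[0,N)$. Since $(\log n)^{-11}\le\theta\le2\zeta$ and $N/M=n(1+2n^{-2})$, Proposition~\ref{prop:induction} applies to $\phi(A)$. Its right-hand side is at least
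\[
 \theta\log n-\Lambda-\frac2{n^2}-2\theta^{11/12}
 =\Lambda\Bigl(1-\frac2{n^2\Lambda}-\frac{4\theta^{-1/12}}{\log n}\Bigr)
 \ge\Lambda\bigl(1-O((\log n)^{-1/12})\bigr).
\]
As $1/\log n\le\zeta$ and $(\theta\log2)^2=\Lambda^2/(c_*(\log n)^2)$, the set $A$ contains a strict wave of length at least
\[
 \bigl(1-O(\zeta^{1/24})\bigr)\frac{c_*(\log n)^2}\Lambda .
\]
Since $\log n\ge\log(n-m)$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Apply Theorem~\ref{thm:main} with $m=\lceil n/2\rceil$. Then $\Lambda\to\log2$ and $\zeta=O(1/\log n)$.
\end{proof}

\section{Sparse sets}\label{sec:sparse}

For sparse sets, the case $w=1$ of Proposition~\ref{prop:construction} is nearly optimal. This will follow from the next inequality.

\begin{proposition}\label{prop:sparse}
Let $0<p\le p_0=1-2^{-3/8}=0.2288\ldots$. If $A\subseteq[n]$, $|A|=m\ge1$ and $j=\lfloor\log_2(n/m)\rfloor$, then
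\[
 m\le4\,p^{1-W(A)}(1-p)^{-j}.
\]
\end{proposition}

\begin{proof}
Put $s=-\log_2(1-p)\le3/8$, $\alpha=s/(1+s)\le3/11$ and $z=p^{1-\alpha}$. Since $(1-p)^{1-\alpha}=2^{-\alpha}$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
 zu^\alpha+v^\alpha\le(u+2v)^\alpha\qquad(u,v\ge0).
\end{equation}
We also need the numerical inequalities
\begin{equation}\label{eq:numerical}
 z^2\bigl(\tfrac16\bigr)^\alpha+\bigl(\tfrac34\bigr)^\alpha\le1,
 \qquad
 z^3\bigl(\tfrac1{12}\bigr)^\alpha+\bigl(\tfrac{11}{12}\bigr)^\alpha\le1,
 \qquad
 z(1+2^{1-\alpha})\le1.
\end{equation}
At $\alpha=3/11$ we have $z<0.3423$, and the left-hand sides are less than $0.997$, $0.997$ and $0.91$. The third equals $p^{1-\alpha}+(2p)^{1-\alpha}$, which increases with $\alpha$. The first two inequalities have the form $z^iu^\alpha/\alpha\le(1-v^\alpha)/\alpha$, with $i\ge2$, $u\ge1/12$ and $0<v<1$. Here the right-hand side decreases with $\alpha$. The left-hand side increases, because $2^s-1\le s$ gives
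\[
 \frac{d\log z}{d\alpha}=\log\frac1p+\frac{\log2}{(1-\alpha)(2^s-1)}\ge\log4+\frac1{2\alpha}.
\]
Thus \eqref{eq:numerical} holds for $0<\alpha\le3/11$.

For a finite nonempty set $B$ of integers, let $\|B\|=\max\{\diam B,1/12\}$. We prove by induction on $|B|$ that
\begin{equation}\label{eq:sparse-induction}
 |B|\le(12\|B\|)^\alpha z^{1-W(B)}.
\end{equation}
This is an equality if $|B|=1$. Otherwise translate so that $\min B=0$ and $\max B=D\ge1$. Call $W(B)-W(B')$ the \emph{deficit} of a subset $B'\subseteq B$. It suffices to partition $B$ into proper subsets $B_i$, with deficits $e_i$, such that
\begin{equation}\label{eq:partition}
 \sum_iz^{e_i}\|B_i\|^\alpha\le D^\alpha;
\end{equation}
empty parts are ignored. We use two simple facts. If $a<y$, a wave in $[a,(a+y)/2]$ can be extended by the term $y$. Also, a longest wave in a set may be assumed to end at the largest element of that set.

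Let $t$ and $\ell$ be the largest elements of $B$ not exceeding $D/4$ and $D/2$, respectively. Let $x$ be the element following $\ell$, and put $h=x-\ell$ and $r=D-x$.

\emph{Case 1: $h>r$.} The parts $B_1=B\cap[0,\ell]$ and $B_2=B\cap[x,D]$ satisfy $\|B_1\|+2\|B_2\|\le\ell+2r+1\le D$. Waves in $B_1$ extend by $D$, so \eqref{eq:partition} follows from \eqref{eq:holder}.

\emph{Case 2: $B\cap[0,t]$ has deficit at least $2$.} If $t<D/6$, use the parts $B\cap[0,t]$ and $B\cap(D/4,D]$ and the first inequality in \eqref{eq:numerical}. If $t\ge D/6$, then waves in $B\cap[0,D/12]$ extend by $t$, so this set has deficit at least $3$. Use this set, its complement, and the second inequality in \eqref{eq:numerical}.

\emph{Case 3: $h\le r$, and $B\cap[0,t]$ has deficit at most $1$.} Take a longest wave in $B\cap[0,t]$, ending at $t$. It cannot be extended by two elements of $B$. It does extend by $x$, so $x-t>r$, for otherwise $D$ could follow. As $h\le r$, this implies $t<\ell$. Then $t>\ell/2$, for otherwise the wave would extend by $\ell$ and $D$. Hence $r<x-t<D-r-\ell/2$, and so
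\[
 \frac\ell2+2r<D,\qquad h=D-\ell-r>\frac D2-\frac{3\ell}4\ge\frac\ell4.
\]
Partition $B$ by the intervals $[0,\ell/2]$, $(\ell/2,3\ell/4]$, $(3\ell/4,\ell]$ and $[x,D]$. Waves in the first two parts extend by $\ell$ and $D$. A wave in the third part ending at $\ell$ extends by $x$ and $D$, because $\ell/4<h\le r$. So these three parts have deficit at least $2$. Since $\ell,r\ge1$, the sum in \eqref{eq:partition} is at most
\[
 z^2(1+2^{1-\alpha})(\ell/2)^\alpha+r^\alpha\le z(\ell/2)^\alpha+r^\alpha\le D^\alpha,
\]
by \eqref{eq:numerical} and \eqref{eq:holder}. This proves \eqref{eq:sparse-induction}.

Taking $B=A$ and rearranging gives $m\le(12n/m)^sp^{1-W(A)}$. Finally, $(12n/m)^s\le24^{3/8}2^{js}\le4(1-p)^{-j}$.
\end{proof}

The existence of $\psi$ rests on a product construction, similar to one used by Cong~\cite{Cong} for colourings.

\begin{lemma}\label{lem:product}
Let $A\subseteq[0,N_1)$ and $B\subseteq[0,N_2)$ be nonempty, where $N_1$ and $N_2$ are integers. Then $E=\{2N_2a+b:a\in A,\ b\in B\}$ is a subset of $[0,2N_1N_2)$ of size $|A||B|$, and $W(E)\le W(A)+W(B)-1$.
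\end{lemma}

\begin{proof}
Only the last assertion needs proof. Two elements of $E$ differ by less than $N_2$ if they have the same coordinate $a$, and by more than $N_2$ otherwise. So a wave in $E$ begins with at most $W(B)$ terms having the same $a$, and from the last of these terms onwards $a$ increases strictly. The second differences of the coordinates $b$ are less than $2N_2$. Hence those of the coordinates $a$ are integers greater than $-1$, and the distinct values of $a$ form a wave in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
(i) The upper bound is Proposition~\ref{prop:construction} with $w=1$. For the lower bound we may assume that $n$, and hence $j$, is large. We have $m\le n/m<2^{j+1}$ and
\[
 1.295\log1.295-0.295\log0.295>0.694>\log2.
\]
Stirling's formula therefore gives $k\le0.295j$.

Put $i=g(n,m)-1\ge1$. We may assume that $i<k$. Then $p=i/(i+j)<0.228<p_0$, so Proposition~\ref{prop:sparse} and Stirling's formula give
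\[
 m\le4\,\frac{(i+j)^{i+j}}{i^ij^j}=O\left(\sqrt i\binom{i+j}i\right).
\]
On the other hand, the minimality of $k$ and the bound $k\le j$ give
\[
 m>\binom{k-1+j}{k-1}\ge2^{k-1-i}\binom{i+j}i.
\]
Hence $2^{k-i}=O(\sqrt k)$, as required.

(ii) Let $f(t,u)$ be the minimum of $W(A)-1$ over all positive integers $N\le e^t/2$ and all sets $A\subseteq[0,N)$ with $|A|\ge e^u$. The minimum is infinite if there is no such set. Then $g(n,m)=1+f(\log2n,\log m)$, and $f$ is nondecreasing in $u$. By Lemma~\ref{lem:product},
\[
 f(t+t',u+u')\le f(t,u)+f(t',u').
\]
For fixed $0<a<1$, the function $f(t,at)$ is finite and locally bounded for large $t$. Fekete's lemma shows that $\psi(a)=\lim_{t\to\infty}f(t,at)/t$ exists and is finite. The function $\psi$ is nondecreasing. The same subadditivity makes it convex, and hence continuous. By monotonicity in $u$, it follows that $g(n,m)/\log n\to\psi(a)$ whenever $m=n^{a+o(1)}$.

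For $a\le1/2$, apply (i) with $m=\lfloor n^a\rfloor$. Then $j\sim(1-a)\log_2n$, and Stirling's formula gives $k\sim yj$ with $y$ as in the statement. This evaluates $\psi(a)$, and by monotonicity $\psi$ is positive everywhere. For $a$ close to $1$, apply Theorem~\ref{thm:main} with the same $m$. Then $\zeta\to1-a$, so $(1-a)\psi(a)=c_*+O((1-a)^{1/24})$.
\end{proof}

\begin{corollary}\label{cor:order}
Uniformly in $n$ and $m$,
\[
 g(n,m)=
 \begin{cases}
 \Theta\left(1+\dfrac{\log m}{\log(\log n/\log m)}\right),&2\le m\le\sqrt n,\\[3ex]
 \Theta\left(\dfrac{(\log(n-m))^2}{\log(n/m)}\right),&\sqrt n\le m\le n-2.
 \end{cases}
\]
\end{corollary}

\begin{proof}
We may assume that $n$ is large. In the first range, Theorem~\ref{thm:sparse}(i) gives $g(n,m)=\Theta(k)$, where $k\le j=\Theta(\log n)$. If $k=1$, then $m\le j+1$ and the stated expression is bounded. If $k\ge2$, then $\log m=\Theta(k\log(2j/k))$. Hence $\log(\log n/\log m)=\Theta(\log(2j/k))$, and the claim follows.

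In the second range, it suffices to consider sequences of pairs along which $\log m/\log n$ tends to a limit $a$, and $n-m$ is either bounded or tends to infinity. If $a<1$, use Theorem~\ref{thm:sparse}(ii). If $a=1$ and $n-m\to\infty$, use Theorem~\ref{thm:main}. If $n-m$ is bounded, every $m$-element subset of $[n]$ contains at least $m/(n-m+1)$ consecutive integers, and both sides have order $n$.
\end{proof}

\end{document}
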